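# Holomorphic $H$-spherical distribution vectors from a convolution kernel

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $G/H$ be a non-compactly causal symmetric space. Gindikin, Krötz and Ólafsson proved that the $K$-fixed vectors of an admissible representation of finite length correspond bijectively to those $H$-fixed distribution vectors whose matrix coefficients extend holomorphically to a domain $\Xi_H\subseteq G_{\mathbb C}/K_{\mathbb C}$. We give an elementary proof. A minimum principle on the adjoint orbit of a highest root vector produces a holomorphic convolution kernel on the complex crown. One integral formula then gives the holomorphic extension of a $K$-fixed vector together with its growth at the boundary. Neither automatic continuity nor the subrepresentation and globalization theorems are used.

## Introduction

A Riemannian symmetric space $G/K$ and a non-compactly causal symmetric space $G/H$ have the same complexification. The first lies inside the complex crown $\Xi$ and the second lies in its boundary. They are joined by a curve $a_tK_{\mathbb C}$, $0\le t\le 1$, and one can try to carry a $K$-fixed vector along this curve to an $H$-fixed one. The main theorem of [GKÓ04] (Theorems 2.1.3 and 2.2.4 there) says that this succeeds. For an admissible Hilbert representation $(\pi,\mathcal H)$ of finite length, with conjugate dual $\pi^0$, there is a linear isomorphism
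$$\mathcal H^K\longrightarrow(\mathcal H^{-\infty})^H_{\rm hol},\qquad v\mapsto v_H=\lim_{t\nearrow1}\pi^0(a_t)v .$$
The target consists of the $H$-fixed distribution vectors whose matrix coefficients extend holomorphically from $G/H$ to a certain subdomain $\Xi_H$ of $\Xi$.

The proof in [GKÓ04] rests on two substantial results.

- The Krötz–Stanton extension theorem [KS04] gives a meaning to $\pi^0(a_t)v$. Its proof uses Casselman's subrepresentation theorem, the Casselman–Wallach theorem, and the inclusion of $\Xi$ in the complexified Iwasawa domain [Hu02], [M03]. An alternative proof [KSch09], [S24] uses Zerner's theorem on holomorphic differential equations and Bochner's tube theorem.
- The automatic continuity theorem [vdBD88], [BD92] shows that the limit, at first defined on analytic vectors, is a distribution vector.

The generalization to $K$-finite vectors in [FNÓ23] uses the same two results. Simon [S24] replaced the second by a polynomial bound for $\|\pi^0(a_t)v\|$, and so proved the convergence in $\mathcal H^{-\infty}$ conjectured in [GKÓ04, Remark 2.1.4]. He obtains the bound by estimating the complexified Iwasawa projections and transferring from the principal series with the subrepresentation and Casselman–Wallach theorems. For irreducible unitary spherical representations, sharp bounds are in [KO08].

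Our proof uses none of these results. After fixing notation in Section 1, we construct in Section 2 a zero-free holomorphic function $D$ on $\Xi$. Its negative powers, normalized and restricted to $G/K$, form an approximate identity. Since $\mathcal H^K$ is finite dimensional, the orbit map of each $v\in\mathcal H^K$ is therefore a convolution
$$z\mapsto c_n\int_G D(g^{-1}z)^{-n}\,\pi(g)w\,dg,\qquad w\in\mathcal H^K .$$
A lower bound for $|D|$ shows that this integral is holomorphic on $\Xi$ and grows polynomially at the boundary.

In Section 3 we deduce the theorem from Taylor's formula and Schwarz reflection (Theorems 3.1.1 and 3.2.3). We obtain it for both $\Xi_H$ and $\Xi$, with strong convergence in $\mathcal H^{-\infty}$, assuming only $\dim\mathcal H^K<\infty$. Apart from basic structure theory and analysis, the one result we quote is Nelson's theorem that the analytic vectors of a continuous Banach representation of a Lie group are dense [N59]. The application to Hardy spaces in [GKÓ04, Section 3] is not our subject.

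Several ideas are borrowed. Reproducing a vector by an approximate identity acting on a finite-dimensional space is a device of Harish-Chandra [HC66]. Smoothing with an analytic kernel goes back to Gårding [Gå60]. On $G/K$ the function $\log D$ is an average of Busemann functions, as in the barycenter method [BCG95]. Critical points of Iwasawa projections are a standard tool for convexity theorems [vdB86], and the positivity exploited in Lemma 2.1.1 is the one behind the non-characteristic computation in [KSch09]. The step from polynomial growth to distributional limits is classical and appears in this setting in [FNÓ23] and [S24]. The remaining steps of Section 3 adapt arguments of [GKÓ04]. What we believe to be new is the proof in Section 2.

## 1. The crown and the domain $\Xi_H$

This section recalls the setting of [GKÓ04]. Background can be found in [AG90] and [HÓ96].

### 1.1. The complex crown

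Let $G$ be a connected real form of a simply connected complex semisimple group $G_{\mathbb C}$. We assume that its Lie algebra $\mathfrak g$ is simple and non-compact. Fix a Cartan involution $\theta$, the decomposition $\mathfrak g=\mathfrak k+\mathfrak p$, and an Iwasawa decomposition $G=KAN$ with Weyl group $\mathcal W$. Put $o=K_{\mathbb C}\in G_{\mathbb C}/K_{\mathbb C}$.

Extend $\theta$ complex linearly, and the Killing form $B$ complex bilinearly, to $\mathfrak g_{\mathbb C}$. Define
$$Q(Z)=-B(Z,\theta Z)\qquad(Z\in\mathfrak g_{\mathbb C}).$$
This holomorphic quadratic form is $K_{\mathbb C}$-invariant. On $\mathfrak g$ it is the square of a Euclidean norm $|\cdot|$, for which $\operatorname{ad}Y$ is symmetric when $Y\in\mathfrak p$. Let $r(Y)$ be the operator norm of $\operatorname{ad}Y$, so that $|Y|\le\sqrt{\dim\mathfrak g}\;r(Y)$. The *complex crown* is
$$\Xi=G\exp(i\hat\Omega)\,o,\qquad \hat\Omega=\{Y\in\mathfrak p: r(Y)<\pi/2\}.$$

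The map
$$G\times\hat\Omega\to G_{\mathbb C}/K_{\mathbb C},\qquad (x,Y)\mapsto x\exp(iY)\,o\tag{1.1.1}$$
is a submersion. Indeed, translated back to $o$, its differential at $(\mathbf 1,Y)$ sends $(V,V')\in\mathfrak p\times\mathfrak p$ to
$$\cos(\operatorname{ad}Y)V+i\,\frac{\sin\operatorname{ad}Y}{\operatorname{ad}Y}V',$$
and these vectors fill out $\mathfrak p_{\mathbb C}$. Thus $\Xi$ is open and connected. It contains $Go\simeq G/K$ as a totally real submanifold of maximal dimension. Hence a holomorphic function on a connected open neighborhood of $Go$ is determined by its values on $Go$.

### 1.2. The causal boundary orbit

Let $H=G^\tau$, with $\tau$ an involution commuting with $\theta$, and suppose that $G/H$ is non-compactly causal. As in [GKÓ04], this includes irreducibility and so forces $\mathfrak g$ to be simple. The space $G/H$ is realized in the boundary of $\Xi$ by means of an element $X_H\in\mathfrak a$ with $r(X_H)=\pi/2$. With $a_t=\exp(itX_H)$, this realization has the following properties:

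- $H$ is the stabilizer of $a_1o$ in $G$;
- $H\cap K$ fixes $X_H$, and $H=(H\cap K)\exp(\mathfrak h\cap\mathfrak p)$.

Let $\Omega_H\subseteq\mathfrak a$ be the interior of the convex hull of $\mathcal WX_H$, and put $\Xi_H=G\exp(i\Omega_H)\,o$. This is a $G$-invariant connected open subset of $\Xi$ which contains $a_to$ for $0\le t<1$.

## 2. Holomorphic extension of $K$-fixed vectors

The group $H$ plays no role in this section. We first prove an inequality in the adjoint representation, then use it to build the kernel, and finally apply the kernel to representations.

### 2.1. A minimum principle

Let $E$ be a unit vector in the root space of the highest restricted root. Then $N$ fixes $E$ and $A$ rescales it. Hence
$$\mathcal C:=\operatorname{Ad}(G)E=\mathbb R^+S,\qquad S:=\operatorname{Ad}(K)E .$$
The set $S$ is compact and connected. It spans a non-zero ideal, so it spans $\mathfrak g$.

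For $Z\in\mathfrak g_{\mathbb C}$ with $Q(Z)\ne0$ put
$$\mu(Z)=\frac{[\theta Z,Z]}{Q(Z)}\in\mathfrak p_{\mathbb C}.$$
The invariance of $B$ gives
$$\frac d{ds}\Big|_{s=0}\log\big|Q(e^{s\operatorname{ad}V}Z)\big|=2\operatorname{Re}B(V,\mu(Z))\qquad(V\in\mathfrak g_{\mathbb C}).\tag{2.1.1}$$
As $\mu$ is $K$-equivariant and homogeneous of degree zero, $|\mu|$ has a constant value $c$ on $\mathcal C$. In other words,
$$B([\theta Z,Z],[\theta Z,Z])=c^2Q(Z)^2$$
for $Z=\operatorname{Ad}(g)E$ with $g\in G$. Both sides are holomorphic in $g$, so the identity holds for all $g\in G_{\mathbb C}$. Its real part reads
$$|\operatorname{Re}\mu(Z)|^2-|\operatorname{Im}\mu(Z)|^2=c^2\qquad(Z\in\operatorname{Ad}(G_{\mathbb C})E,\ Q(Z)\neq0).\tag{2.1.2}$$
Fix an integer $\ell>2c\sqrt{\dim\mathfrak g}$.

**Lemma 2.1.1.** *For all $Y\in\hat\Omega$ and $W\in\mathcal C$,*
$$|Q(e^{i\operatorname{ad}Y}W)|\ge(\cos r(Y))^\ell\,Q(W).$$

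**Proof.** We may assume $r=r(Y)>0$. Consider
$$\Psi(t,W)=\frac{|Q(e^{it\operatorname{ad}Y}W)|}{(\cos tr)^\ell\,Q(W)}\qquad(0\le t\le1,\ W\in\mathcal C).$$
Its minimum over $\mathcal C$ is attained on $S$, depends continuously on $t$, and equals $1$ at $t=0$. If the lemma fails, this minimum takes some value $\gamma$ with $0<\gamma<1$. Let $t>0$ be the first time it does so, and choose $W$ with $\Psi(t,W)=\gamma$. Then
$$\partial_t\log\Psi(t,W)\le0.\tag{2.1.3}$$

Put $Z=e^{it\operatorname{ad}Y}W$. Since $Q(Z)\ne0$, we may write $\mu(Z)=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in\mathfrak p$. For $V\in\mathfrak p$, the function $s\mapsto\Psi(t,e^{s\operatorname{ad}V}W)$ has a minimum at $s=0$. By (2.1.1),
$$\operatorname{Re}B\big(e^{it\operatorname{ad}Y}V,\mu(Z)\big)=B(V,\mu(W)).$$
The $\mathfrak p_{\mathbb C}$-component of $e^{it\operatorname{ad}Y}V$ is the real vector $\cos(t\operatorname{ad}Y)V$. As $V$ is arbitrary, we get
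$$\cos(t\operatorname{ad}Y)\,\xi_1=\mu(W).$$
All eigenvalues of the symmetric operator $\cos(t\operatorname{ad}Y)$ are at least $\cos tr$. Hence $|\xi_1|\le c/\cos tr$, and (2.1.2) gives $|\xi_2|\le c\tan tr$. Now (2.1.1) with $V=iY$ yields
$$\partial_t\log\Psi(t,W)=-2B(Y,\xi_2)+\ell r\tan tr\ \ge\ (\ell r-2c|Y|)\tan tr>0 .$$
This contradicts (2.1.3). ∎

### 2.2. The kernel

Let $dW$ be the $K$-invariant probability measure on $S$, and define
$$\delta(g)=\exp\int_S\log|\operatorname{Ad}(g)W|^2\,dW\qquad(g\in G).$$
This function is continuous, $K$-bi-invariant and equal to $1$ on $K$. It satisfies
$$\delta(xg)\le\|\operatorname{Ad}x\|^2\,\delta(g)\qquad(x,g\in G).\tag{2.2.1}$$

**Lemma 2.2.1.** *The following assertions hold.*

*(i) One has $\delta>1$ outside $K$. There is $\kappa>0$ such that $\delta(\exp Y)\ge e^{\kappa|Y|}$ for all $Y\in\mathfrak p$ with $|Y|\ge1$.*

*(ii) There is a holomorphic function $D$ on $\Xi$ such that, for $g\in G$ and $Y\in\hat\Omega$,*
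$$D(go)=\delta(g^{-1}),\qquad |D(g\exp(iY)o)|\ge(\cos r(Y))^\ell\,\delta(g^{-1}).$$

**Proof.** (i) Let $Y\in\mathfrak p$ be a unit vector, and write $W=\sum_\lambda W_\lambda$ for the eigenspace decomposition under $\operatorname{ad}Y$. Then
$$\psi(t):=\log\delta(\exp tY)=\int_S\log\Big(\sum_\lambda e^{2t\lambda}|W_\lambda|^2\Big)\,dW .$$
The integrand is convex in $t$, and strictly convex unless $W$ is an eigenvector. The set $S$ does not consist of eigenvectors alone. Otherwise, being connected, it would lie in one eigenspace, and the non-zero traceless operator $\operatorname{ad}Y$ would be scalar on $\operatorname{span}S=\mathfrak g$. So $\psi$ is strictly convex.

Moreover $\psi(0)=0$, and $\psi'(0)=2B(Y,\int_S\mu(W)\,dW)=0$ because $\mathfrak p$ has no non-zero $K$-fixed vector. Hence $\psi(t)>0$ for $t>0$, and $\psi(t)\ge t\psi(1)$ for $t\ge1$. Take for $\kappa$ the minimum of $\psi(1)$ over all unit vectors $Y$.

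(ii) For $W\in S$, the formula $p_W(xo)=Q(\operatorname{Ad}(x^{-1})W)$, $x\in G_{\mathbb C}$, defines a holomorphic function on $G_{\mathbb C}/K_{\mathbb C}$. Lemma 2.1.1, applied to $-Y$ and $\operatorname{Ad}(g^{-1})W$, gives
$$|p_W(g\exp(iY)o)|\ge(\cos r(Y))^\ell\,|\operatorname{Ad}(g^{-1})W|^2>0.\tag{2.2.2}$$
Let $z\in\Xi$. A path from $z$ to $o$ in $\Xi$ deforms the map $S\to\mathbb C^\times$, $W\mapsto p_W(z)$, to the constant $1$. This map therefore has a continuous logarithm. Since $S$ is connected, the logarithm is unique up to a constant in $2\pi i\mathbb Z$. Thus
$$D(z)=\exp\int_S\log p_W(z)\,dW$$
is well defined. For $z$ near a given point $z_0$ we have
$$D(z)=D(z_0)\exp\int_S\operatorname{Log}\frac{p_W(z)}{p_W(z_0)}\,dW$$
with the principal branch, so $D$ is holomorphic. The identity $D(go)=\delta(g^{-1})$ is clear. The estimate follows by integrating the logarithm of (2.2.2). ∎

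**Example 2.2.2.** For $G=\mathrm{SU}(1,1)$ acting on the unit disc, one finds $\delta(g)=(1-|g\cdot0|^2)^{-2}$. So the powers $\delta^{-n}$ are Berezin kernels.

### 2.3. The extension theorem

**Theorem 2.3.1.** *Let $(\pi,\mathcal H)$ be a continuous Hilbert representation of $G$ with $\dim\mathcal H^K<\infty$, and let $v\in\mathcal H^K$. There is a unique $G$-equivariant holomorphic map $F_v:\Xi\to\mathcal H$ with $F_v(o)=v$. Moreover, there are $C>0$ and $d\in\mathbb N$ such that*
$$\|F_v(\exp(iY)o)\|\le C\,(\cos r(Y))^{-d}\qquad(Y\in\hat\Omega).$$
*In particular, $F_v$ depends linearly on $v$, and $v$ is an analytic vector.*

**Proof.** In the coordinates $g=k\exp Y$, both $\|\pi(g)\|$ and the density of Haar measure grow at most exponentially in $|Y|$. By Lemma 2.2.1(i) there is $n_0\in\mathbb N$ with
$$I:=\int_G\delta(g)^{-n_0}(1+\|\pi(g)\|)\,dg<\infty .$$
For $n\ge n_0$ put $c_n=(\int_G\delta^{-n})^{-1}$ and define $T_n:\mathcal H^K\to\mathcal H^K$ by
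$$T_nw=c_n\int_G\delta(g)^{-n}\pi(g)w\,dg .$$
For every $\varepsilon>0$,
$$c_n\int_{\{\delta\ge1+2\varepsilon\}}\delta(g)^{-n}(1+\|\pi(g)\|)\,dg\ \le\ \frac{(1+\varepsilon)^n(1+2\varepsilon)^{n_0-n}}{\operatorname{vol}\{\delta<1+\varepsilon\}}\,I\ \longrightarrow\ 0\qquad(n\to\infty).$$
The sets $\{\delta<1+2\varepsilon\}$ form a basis of neighborhoods of $K$, so $T_nw\to w$ for all $w\in\mathcal H^K$. As $\mathcal H^K$ is finite dimensional, some $T_n$ is invertible. Fix this $n$, write $v=T_nw$, and set
$$F_v(z)=c_n\int_G D(g^{-1}z)^{-n}\,\pi(g)w\,dg\qquad(z\in\Xi).$$

For $z=x\exp(iY)o$ with $x\in G$ and $Y\in\hat\Omega$, Lemma 2.2.1(ii) and (2.2.1) give
$$|D(g^{-1}z)|^{-n}\le(\cos r(Y))^{-n\ell}\,\|\operatorname{Ad}x\|^{2n}\,\delta(g)^{-n}.$$
Since the map (1.1.1) is open, the integrand has an integrable majorant locally uniformly in $z$. Hence $F_v$ is holomorphic. Taking $x=\mathbf 1$ gives the growth estimate with $d=n\ell$. Equivariance follows from the invariance of Haar measure, and $F_v(o)=T_nw=v$. Finally, $F_v$ is unique because its values on $Go$ are prescribed. ∎

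## 3. Holomorphic $H$-spherical distribution vectors

Throughout this section, $(\pi,\mathcal H)$ is a continuous Hilbert representation with $\dim\mathcal H^K<\infty$. Every admissible representation qualifies. After averaging the inner product, which we take to be linear in the first variable, we may assume that $\pi|_K$ is unitary.

Let $\mathcal H^\omega\subseteq\mathcal H^\infty$ be the spaces of analytic and of smooth vectors, and let $\mathcal H^{-\infty}$ be the strong antidual of $\mathcal H^\infty$. The formula
$$\langle\pi^0(g)\eta,u\rangle=\langle\eta,\pi(g^{-1})u\rangle$$
defines the conjugate dual representation $\pi^0$, both on $\mathcal H$ and on $\mathcal H^{-\infty}$. On $\mathcal H$, the representations $\pi$ and $\pi^0$ have the same $K$-fixed vectors.

For $v\in\mathcal H^K$, let $F_v$ from now on be the map given by Theorem 2.3.1 for $\pi^0$. Put
$$v_t=\pi^0(a_t)v:=F_v(a_to)\quad(0\le t<1),\qquad f_{v,u}(z)=\langle F_v(z),u\rangle\quad(u\in\mathcal H^\infty).$$
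Then $f_{v,u}$ is holomorphic on $\Xi$, and $f_{v,u}(gz)=f_{v,\pi(g^{-1})u}(z)$ for $g\in G$.

### 3.1. The boundary vector

**Theorem 3.1.1.** *For $v\in\mathcal H^K$, the limit $v_H=\lim_{t\nearrow1}v_t$ exists in $\mathcal H^{-\infty}$ and is fixed by $H$. More precisely, there is a continuous seminorm $q'$ on $\mathcal H^\infty$ such that*
$$|\langle v_H-v_t,u\rangle|\le(1-t)\,q'(u)\qquad(0\le t<1,\ u\in\mathcal H^\infty).\tag{3.1.1}$$

**Proof.** Differentiating the equivariance relation gives
$$\frac d{ds}\Big|_{s=0}f_{v,u}(\exp(sZ)z)=-f_{v,d\pi(\overline Z)u}(z)\tag{3.1.2}$$
for $Z\in\mathfrak g$. Both sides are complex linear in $Z$, so (3.1.2) holds for all $Z\in\mathfrak g_{\mathbb C}$. In particular,
$$\frac d{dt}\langle v_t,u\rangle=\langle v_t,Lu\rangle,\qquad L=i\,d\pi(X_H).$$
By Taylor's formula,
$$\langle v_t,u\rangle=\sum_{j=0}^d\frac{t^j}{j!}\langle v,L^ju\rangle+\int_0^t\frac{(t-s)^d}{d!}\langle v_s,L^{d+1}u\rangle\,ds .$$
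Theorem 2.3.1 gives $\|v_s\|\le C(\cos\frac{\pi s}2)^{-d}\le C(1-s)^{-d}$. Since $t-s\le1-s$, we obtain a bound independent of $t$:
$$|\langle v_t,u\rangle|\le q(u):=C'\sum_{j=0}^{d+1}\|L^ju\|.\tag{3.1.3}$$
Applied to $Lu$, it shows that $t\mapsto\langle v_t,u\rangle$ is Lipschitz with constant $q'(u):=q(Lu)$. Hence the limit $\langle v_H,u\rangle$ exists, is bounded by $q(u)$, and satisfies (3.1.1).

The group $H\cap K$ fixes $a_to$. It therefore fixes each $v_t$, and so it fixes $v_H$. Now let $Y\in\mathfrak h$ and put $Y_t=\operatorname{Ad}(a_ta_1^{-1})Y$. As $\exp(\mathbb RY)$ fixes $a_1o$, the group $\exp(\mathbb RY_t)$ fixes $a_to$. By (3.1.2),
$$\langle v_t,d\pi(\overline{Y_t})u\rangle=0\qquad(u\in\mathcal H^\infty).$$
As $t\nearrow1$, the vector $d\pi(\overline{Y_t})u$ tends to $d\pi(Y)u$ in $\mathcal H^\infty$. So (3.1.3) gives $\langle v_H,d\pi(Y)u\rangle=0$. Thus $\exp\mathfrak h$ fixes $v_H$, and hence so does $H=(H\cap K)\exp(\mathfrak h\cap\mathfrak p)$. ∎

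### 3.2. The bijection

Let $\Xi'$ denote either $\Xi_H$ or $\Xi$. The following notions are those of [GKÓ04].

**Definition 3.2.1.** A holomorphic function $\tilde f$ on $\Xi'$ is a *holomorphic extension* of $f\in C(G/H)$ if $\tilde f(ga_to)\to f(gH)$ as $t\nearrow1$, uniformly for $g$ in compact subsets of $G$. We write $(\mathcal H^{-\infty})^H_{\rm hol}$ for the space of those $\eta\in(\mathcal H^{-\infty})^H$ for which the matrix coefficient
$$m_{\eta,u}(gH)=\langle\eta,\pi(g^{-1})u\rangle$$
has a holomorphic extension for every $u\in\mathcal H^\omega$.

**Lemma 3.2.2.** *A function $f\in C(G/H)$ has at most one holomorphic extension.*

**Proof.** Let $\tilde f$ be an extension of $0$, and let $g\in G$. The function $\zeta\mapsto\tilde f(g\exp(\zeta X_H)o)$ is holomorphic on a neighborhood of the strip $0\le\operatorname{Im}\zeta<1$. It extends continuously by $0$ to the line $\operatorname{Im}\zeta=1$. By Schwarz reflection it vanishes on the strip, and in particular at $\zeta=0$. Thus $\tilde f$ vanishes on $Go$, and hence on $\Xi'$. ∎

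**Theorem 3.2.3.** *The map*
$$\mathcal H^K\to(\mathcal H^{-\infty})^H_{\rm hol},\qquad v\mapsto v_H,$$
*is a linear isomorphism. For every $u\in\mathcal H^\infty$, the holomorphic extension of $m_{v_H,u}$ is $f_{v,u}$.*

**Proof.** By (3.1.1),
$$|m_{v_H,u}(gH)-f_{v,u}(ga_to)|\le(1-t)\,q'(\pi(g^{-1})u),$$
and the last factor is continuous in $g$. This proves the second assertion, and shows that the linear map $v\mapsto v_H$ takes values in $(\mathcal H^{-\infty})^H_{\rm hol}$.

*Injectivity.* If $v_H=0$, then $f_{v,u}=0$ by Lemma 3.2.2. Hence $\langle v,u\rangle=f_{v,u}(o)=0$ for all $u\in\mathcal H^\infty$, and $v=0$.

*Surjectivity.* Let $\eta\in(\mathcal H^{-\infty})^H_{\rm hol}$. For $u\in\mathcal H^\omega$, write $\tilde m_u$ for the extension of $m_{\eta,u}$. By Lemma 3.2.2, $\tilde m_u$ is antilinear in $u$ and
$$\tilde m_{\pi(g)u}(z)=\tilde m_u(g^{-1}z)\qquad(g\in G).\tag{3.2.1}$$
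Theorem 2.3.1, applied to $\pi$, gives $\mathcal H^K\subseteq\mathcal H^\omega$. So there is $v\in\mathcal H^K$ with $\tilde m_u(o)=\langle v,u\rangle$ for all $u\in\mathcal H^K$.

Now let $u\in\mathcal H^\omega$ be arbitrary, and let $Pu=\int_K\pi(k)u\,dk$ be its orthogonal projection to $\mathcal H^K$. This integral converges in $\mathcal H^\infty$. Since $K$ is compact, the function $z\mapsto\int_K\tilde m_u(k^{-1}z)\,dk$ is a holomorphic extension of $m_{\eta,Pu}$. It therefore equals $\tilde m_{Pu}$. Evaluating at $o$, we find
$$\tilde m_u(o)=\tilde m_{Pu}(o)=\langle v,Pu\rangle=\langle v,u\rangle .$$
Together with (3.2.1), this gives
$$\tilde m_u(go)=\langle v,\pi(g^{-1})u\rangle=f_{v,u}(go)\qquad(g\in G).$$
Hence $\tilde m_u=f_{v,u}$ on $\Xi'$. Passing to the limit along $a_to$ shows that $\eta'=\eta-v_H$ vanishes on $\mathcal H^\omega$.

For $\varphi\in C_c^\infty(G)$, the functional $u\mapsto\langle\eta',\pi(\varphi)u\rangle$ is continuous on $\mathcal H$. It vanishes on the $G$-invariant subspace $\mathcal H^\omega$, which is dense by Nelson's theorem. So it is zero. Letting $\varphi$ run through an approximate identity gives $\eta'=0$ on $\mathcal H^\infty$, that is, $\eta=v_H$. ∎

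**Corollary 3.2.4. (Multiplicity one)** *If $\pi$ is a spherical principal series representation, or an irreducible admissible $K$-spherical representation, then $\dim(\mathcal H^{-\infty})^H_{\rm hol}=1$.*

**Proof.** In both cases $\dim\mathcal H^K=1$; see [H84, Ch. IV]. ∎
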